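\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The ends of Curve Shortening solitons]
{A Short Route to the Ends of Curve Shortening Solitons in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the description, due to Altschuler,
  Altschuler, Angenent and Wu, of the solitons of Curve Shortening in
  $\R^n$ and of their ends.  It rests on one equation and one
  inequality for the curvature and the tangential velocity, which
  extend Halldorsson's planar system to all dimensions.  For shrinking
  solitons the conclusion becomes slightly sharper: each end converges
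  to a single circle, to a logarithmic spiral, or to the null space of
  the rotation, and almost every rotating shrinker has two circular
  ends.
\end{abstract}

\maketitle

\section{Introduction}

Curve Shortening moves a family of curves $c$ in $\R^n$, $n\ge2$,
according to
\begin{equation}\label{eq:CS}
  (c_t)^\perp=c_{ss},
\end{equation}
where $s$ is arc length and $\perp$ denotes the component normal to
the curve.  Altschuler, Altschuler, Angenent and Wu \cite{AAAW}
described the solutions that are invariant under a one-parameter group
of Euclidean motions, time translations and parabolic dilations.
There are two kinds.
\begin{description}
\item[Helices] If the group fixes time, each curve is an orbit of the
  group, and \eqref{eq:CS} can be solved explicitly
  (\S\ref{sec:group}).
\item[Solitons] Otherwise the group sweeps out the solution from one
  curve $C(s)$, which satisfies
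  \begin{equation}\label{eq:soliton}
    C''=a-uT,\qquad T=C',\quad a=(\alpha+A)C+v,\quad u=\ip aT.
  \end{equation}
  The number $\alpha$, the antisymmetric matrix $A$ and the vector $v$
  are the rates of dilation, rotation and translation.  One may assume
  $Av=0$ and $\alpha v=0$.
\end{description}
The classical examples are planar.  They include the Grim Reaper,
which translates, and the shrinkers of \cite{AL}.  We call every
non-straight planar solution with $\alpha<0$ and $A=0$ an
\emph{Abresch--Langer curve}, whether or not it closes up.
Halldorsson \cite{H} classified all planar solitons, and Richardson
and King \cite{RK} studied similarity solutions in $\R^3$.  The main
work of \cite{AAAW} is to determine how the ends of a soliton behave
in any dimension.  Our purpose is to do this more simply.

\subsection*{Summary of main results}
Since $|C'|=1$, solutions of \eqref{eq:soliton} exist for all $s$, and
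$(C,T)$ follows a flow $\phi_s$ on $\R^n\times\Sph^{n-1}$.  Reversing
$s$ preserves the equation, so we always orient an end so that
$s\to+\infty$.  Its \emph{limit set} is the set of limits of
$(C,T)(s_j)$ in $\R^n\times\Sph^{n-1}$ with $s_j\to\infty$.  This is a
union of orbits, which we identify with the corresponding curves.  An
end is a \emph{spiral} if, after a shift of $s$,
\begin{equation}\label{eq:spiral}
  C(s)=s^{1+A/\alpha}\,\Gamma+O(1/s)\qquad\text{for some }\Gamma\ne0.
\end{equation}
Write $\kappa=|C''|$, and $C=Z+W$ with $Z$ in the null space $N(A)$
and $W$ in the range $R(A)$.  Matrix norms are operator norms.

The results of \cite{AAAW} on solitons are stated there as a series of
lemmas.  We collect them in one theorem.

\begin{theorem}\label{thm:main}
  Let $C$ be a solution of \eqref{eq:soliton}.
  \begin{enumerate}
  \item[(a)] The curve $Z$ is planar.  If $\alpha\ge0$ and
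    $W\not\equiv0$, then $|W|^2$ has at most one critical point, a
    minimum.  If $\alpha=0$, then $|W|$ tends to $0$ or to $\infty$ on
    each end.
  \item[(b)] \emph{Rotating solitons} $(\alpha=0$, $v=0)$.  On both
    ends $|C|\to\infty$.  Unless $Z$ is constant or $C$ is a line in
    $N(A)$, the curve $Z$ runs injectively over a segment or a half
    line, and approaches each endpoint exponentially fast.
  \item[(c)] \emph{Translating solitons} $(\alpha=0$, $v\ne0)$.  The
    function $z=\ip vC$ has at most one critical point, a minimum, and
    $|z|\to\infty$ on both ends.  An end with $z\to-\infty$ converges
    to a line in $N(A)$ parallel to $v$.
  \item[(d)] \emph{Expanding solitons} $(\alpha>0)$.  The function
    $|C|^2$ has exactly one critical point, a minimum, and both ends
    are spirals.
  \item[(e)] \emph{Shrinking solitons} $(\alpha<0)$.  Each end does
    exactly one of the following.
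    \begin{itemize}
    \item It converges to one circle of radius $(-\alpha)^{-1/2}$
      about the origin, in an $A$-invariant plane in $R(A)$.
    \item It is a spiral.
    \item It satisfies $W\to0$, and its limit set is a nonempty union
      of Abresch--Langer curves and lines through the origin in
      $N(A)$.  No lines occur if the end is bounded.
    \end{itemize}
    Unless $C$ lies in $N(A)$, at least one end is of the first kind.
    Only lines in $N(A)$ have two unbounded ends.  If $A\neq0$, both
    ends are of the first kind for almost every $(C(0),T(0))$.
  \item[(f)] If $\alpha<0$, a spiral end starts from every point far
    enough from the origin.
  \item[(g)] Where $|a|$ is large, $T=\pm a/|a|+O(|a|^{-2})$, except
    on arcs of length $O(|a|^{-1}\log|a|)$.  Magnified by the factor
    $|a|$, these arcs approach Grim Reapers as $|a|\to\infty$.
  \end{enumerate}
\end{theorem}

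Lemmas \ref{lem:exist} and \ref{lem:GR} make (f) and (g) quantitative.
Part (e) goes beyond the lemmas of \cite{AAAW} in three respects.  The
limit circle is unique even if $A$ has multiple eigenvalues.  In the
third case $W$ tends to zero, and not only $W/(1+|C|)$.  And ``almost
every'', announced in the abstract of \cite{AAAW}, is proved for
Lebesgue measure.  One assertion in the introduction of \cite{AAAW} is
left out because it is false; see Remark~\ref{rem:false}.  Our
citations of \cite{AAAW} use the numbering of the arXiv version.

The proof rests on the two relations
\[
  u'=\alpha+\kappa^2,\qquad |\kappa'+u\kappa|\le|A|.
\]
In the plane the second is an equation for the signed curvature, and
the pair is the system used in \cite{H}.  In higher dimensions the
system does not close, but the inequality is enough.  It forces
$\kappa$ to be small where $|u|$ stays large, and the first equation
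then determines $u$.  This replaces the angle estimates and the
invariant regions of \cite[\S7]{AAAW}.  We construct spiral ends by
shooting inward, which is the stable direction, so that Brouwer's
theorem replaces the homotopy groups of the unit tangent bundle of a
sphere.  The classification of ends uses neither a compactification of
phase space nor part (g).

We take from \cite{AAAW} the monotone quantity $V$ of
\S\ref{sec:global} and the description of the orbits on which it is
constant.  The elementary material of \S\ref{sec:group} and
\S\ref{sec:components} also follows that paper, in condensed form.
The identity for $u'$ and the integrating factor $m$ below appear
there for $\alpha=0$.  For $A=0$ the formula for $C'''$ below is in
\cite{Ad}.

\section{Symmetry groups and helices}\label{sec:group}

A one-parameter group of the above symmetries is generated by a
space-time vector field $((\theta+M)x+v,\;2\theta t+w)$ with $M$
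antisymmetric.  Moving the origin changes $v$ by an arbitrary element
of the range of $\theta+M$, so we may assume $Mv=0$ and $\theta v=0$.
A solution of \eqref{eq:CS} is invariant when this field is tangent to
its space-time track, that is, when
\[
  (2\theta t+w)\,c_{ss}=\bigl((\theta+M)c+v\bigr)^\perp.
\]
If $(\theta,w)\ne(0,0)$, we divide by $2\theta t+w$ at a time when it
is nonzero and obtain \eqref{eq:soliton}.  Conversely, the group moves
any curve satisfying this equation by Curve Shortening.

Let $\theta=w=0$, and disregard curves that the group fixes pointwise.
Then $c=e^{\xi M}x(t)+\xi v$ with $\xi\in\R$, and \eqref{eq:CS}
becomes $x_t=M^2x/(|Mx|^2+|v|^2)$.  After a translation in space and
time the solutions are
\[
  x=e^{\tau M^2}x_0,\qquad t=|v|^2\tau-\tfrac12|x|^2,
  \qquad x_0\in R(M),\quad\tau\in\R.
\]
For $x_0=0$ this is a static line.  Otherwise $x/|x|$ converges to an
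eigenvector of $M^2$ as $\tau\to\pm\infty$.  Hence $c/\sqrt{-2t}$
converges locally uniformly in $\xi$ to a unit circle as
$t\to-\infty$.  If $v\ne0$, the curves converge exponentially to the
line $\R v$ as $t\to\infty$.  If $v=0$, then $\tilde c=c/\sqrt{-2t}$
lies on $\Sph^{n-1}$.  In the time $\vartheta=-\frac12\log(-t)$ it
solves $\tilde c_\vartheta=\tilde c_{ss}+\tilde c$, which is Curve
Shortening on the sphere, and it converges to great circles as
$\vartheta\to\pm\infty$.

\section{Curvature and tangential velocity}\label{sec:identities}

From now on $C$ is a soliton.  Note that
$u^2+\kappa^2=|a|^2$, that $|a|\ge|\alpha||C|$, and that $|a|=O(s)$ on
an end.

\begin{lemma}\label{lem:key}
  The curvature is locally Lipschitz, and
  \begin{align}
    u'&=\alpha+\kappa^2=\alpha+|a|^2-u^2,\label{eq:u}\\
    |\kappa'+u\kappa|&\le|AT|\le|A|\qquad\text{almost everywhere.}
    \label{eq:kappa}
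  \end{align}
\end{lemma}
\begin{proof}
  We have $u'=\ip{(\alpha+A)T}{T}+\ip a{C''}=\alpha+\kappa^2$.
  Differentiating \eqref{eq:soliton} therefore gives
  $C'''=AT-\kappa^2T-uC''$, and so
  $\kappa\kappa'=\ip{AT}{C''}-u\kappa^2$.  This proves
  \eqref{eq:kappa} where $\kappa>0$.  At a zero of $\kappa$ the
  derivative $\kappa'$ vanishes if it exists.
\end{proof}

Integrating \eqref{eq:kappa}, we see that if $u\ge L>0$ on
$[s_0,s_1]$, then
\begin{equation}\label{eq:damping}
  \kappa(s_1)\le e^{-L|s_1-s_0|}\kappa(s_0)+|A|/L.
\end{equation}
If $u\le-L$, the same holds with $s_0$ and $s_1$ exchanged.

We will also use the weight $m(s)=\exp\int_0^su$.  In terms of $m$,
\eqref{eq:soliton}, \eqref{eq:u} and \eqref{eq:kappa} read
\begin{equation}\label{eq:m}
  (mT)'=ma,\qquad m''=(\alpha+|a|^2)\,m,\qquad
  |(m\kappa)'|\le m|AT|.
\end{equation}
Let $J=\ip{AC}T$, and let $X=BC$, where $B$ is a matrix with $AB=BA$
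and $Bv=0$.  The first equation in \eqref{eq:m} and the antisymmetry
of $A$ give
\begin{gather}
  (mJ)'=m|AC|^2,\label{eq:J}\\
  (mX')'=m(\alpha+A)X,\qquad
  \bigl(m\ip X{X'}\bigr)'=m\bigl(|X'|^2+\alpha|X|^2\bigr).
  \label{eq:X}
\end{gather}

\section{The components $Z$ and $W$, and solitons that do not dilate}
\label{sec:components}

\begin{lemma}\label{lem:distance}
  Let $\alpha\ge0$, and let $X=BC$ be as above, with $B$ the identity
  or $R(B)\subset R(A)$.  Unless $X\equiv0$, the function $|X|^2$ has
  at most one critical point, a minimum.
\end{lemma}
\begin{proof}
  By \eqref{eq:X}, $m\ip X{X'}$ is strictly increasing unless $X'=0$
  on an interval.  That cannot happen for $X=C$.  If it happens for
  $X\in R(A)$, where $\alpha+A$ is injective, then the linear equation
  in \eqref{eq:X} gives $X=0$ on the interval, and hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
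  The equation $Z''+uZ'=\alpha Z+v$ is linear with scalar
  coefficients.  So $Z$ stays in $\operatorname{span}\{Z(0),Z'(0)\}$
  if $v=0$, and in $Z(0)+\operatorname{span}\{Z'(0),v\}$ if
  $\alpha=0$.  The second claim is Lemma~\ref{lem:distance} with
  $X=W$.  In particular, for $\alpha=0$, $|W|$ has a limit
  $r\le\infty$ on each end.  If $r<\infty$, a subsequence of the
  solitons $C(j+\cdot)-Z(j)$ converges to a soliton with
  $|W|\equiv r$, and the lemma forces $r=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
  Likewise $|C|$ has a limit on each end.  A finite limit would give a
  soliton with $|C|$ constant, which Lemma~\ref{lem:distance} forbids.

  Next, $Z'=Z'(0)/m$, and $u$ is nondecreasing by \eqref{eq:u}.
  Suppose $Z'(0)\ne0$, so that $Z$ moves injectively along a line.  If
  $u$ is positive somewhere, then $m$ grows at least exponentially as
  $s\to\infty$, and $Z$ converges exponentially.  If not, then $m\le1$
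  for $s\ge0$ and $|Z|\to\infty$.  If the latter holds for both
  orientations, then $u\equiv0$.  Thus $\kappa\equiv0$ and $a\equiv0$,
  and $C$ is a line in $N(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
  The first claim follows from $(mz')'=m|v|^2$.  Again $u$ is
  nondecreasing.

  Suppose that $u$ is positive somewhere, say at $s=0$.  Then $1/m$ is
  integrable on $[0,\infty)$ and $m(s)-1\le u(s)\int_0^sm$.  Hence
  \[
    z'=\frac1m\Bigl(z'(0)+|v|^2\int_0^sm\Bigr)
    \ge\frac{|v|^2}{u}-O\Bigl(\frac1m\Bigr).
  \]
  Since $u=O(s)$, we get $z\to+\infty$.

  Otherwise $-L\le u\le0$ on $[0,\infty)$ for some $L>0$.  If ever
  $z'\ge-|v|^2/2L$ there, then $z''=|v|^2-uz'\ge|v|^2/2$ from that
  point on, contradicting $|z'|\le|v|$.  So $z'<-|v|^2/2L$ and
  $z\to-\infty$.  Since $\int_0^\infty\kappa^2=\int_0^\infty u'$ is
  finite, $|a|^2=u^2+\kappa^2$ does not tend to infinity, and $W\to0$
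  by (a).  Finally, $mz'<0$ gives $\int_0^\infty m<\infty$.  For the
  component $Y$ of $Z$ orthogonal to $v$, the vector $mY'$ is constant
  and $|Y'|\le1$.  Hence $Y'=0$.
\end{proof}

\begin{remark}\label{rem:false}
  The introduction of \cite{AAAW} also asserts that an end with
  $z\to+\infty$ is at unbounded distance from the axis.  This is not
  part of \cite[Lemma~6.4]{AAAW}, and it can fail even when
  $W\not\equiv0$.  In $\R^3=\mathbb C\times\R$ take $v=e_3$ and $A=i$
  on $\mathbb C$.  The system for $(W,T)$ has the equilibrium
  $(0,e_3)$, with linearization $W''+W'=iW$.  The characteristic root
  $-\frac12(1+\sqrt{1+4i})$ has negative real part.  The stable
  manifold therefore contains nontrivial solutions, and on these
  $W\to0$ and $z\to+\infty$.
\end{remark}

\section{Behavior far from the origin}\label{sec:infinity}

\subsection{Ends that escape are spirals}
One argument covers both signs of $\alpha$.

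\begin{lemma}\label{lem:spiral}
  If $\alpha\ne0$, every end with $|C|\to\infty$ is a spiral.
\end{lemma}
\begin{proof}
  We have $|a|\to\infty$.  For each fixed $L$, \eqref{eq:u} gives
  $u'\ge1$ whenever $|u|\le L$ and $s$ is large.  So $u$ eventually
  leaves $[-L,L]$ for good, and $|u|\to\infty$.  Let $L(s)$ be the
  minimum of $|u|$ on $[s/2,3s/2]$.  Apply \eqref{eq:damping} to the
  left or the right half of this interval, according to the sign of
  $u$:
  \[
    \kappa(s)\le e^{-sL(s)/2}\,O(s)+|A|/L(s).
  \]
  Thus $\kappa\to0$ and $u'\to\alpha$.  Then $L(s)$ grows linearly,
  and the same estimate gives $\kappa=O(1/s)$.  Now
  $u'=\alpha+O(s^{-2})$, so $u=\alpha s+O(1/s)$ after a shift of $s$.
  Equation \eqref{eq:soliton} becomes
  $\alpha sC'=(\alpha+A)C+O(1/s)$.  As $s^{A/\alpha}$ is orthogonal,
  this says
  \[
    \bigl(s^{-1-A/\alpha}C\bigr)'=O(s^{-3}).
  \]
  Integration gives \eqref{eq:spiral}, and $\Gamma\ne0$ because
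  $|C|\to\infty$.
\end{proof}

The parameter used in \cite[Lemma~7.7]{AAAW} is $\sigma=\int ds/|a|$.
Since $|a|=|\alpha|s+O(1/s)$, we have
$|\alpha|\sigma=\log s+\text{const}+O(s^{-2})$.  So \eqref{eq:spiral}
yields the form given there,
$C=e^{\pm\sigma(\alpha+A)}\tilde\Gamma+O(e^{-|\alpha|\sigma})$, where
$\pm$ is the sign of $\alpha$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(d)]
  Since $u'\ge\alpha>0$, both $|u|$ and $|C|$ tend to infinity on each
  end.  Apply Lemmas \ref{lem:distance} and \ref{lem:spiral}.
\end{proof}

\subsection{Shrinking solitons with a spiral end}
Dilating a soliton by $\sqrt{|\alpha|}$ divides $\alpha$ and $A$ by
$|\alpha|$.  For shrinking solitons we may therefore take $\alpha=-1$.
The next lemma proves Theorem~\ref{thm:main}(f).

\begin{lemma}\label{lem:exist}
  Let $\alpha=-1$ and $K=2|A|+1$.  From every point $C_0$ with
  $|a(C_0)|\ge K+1$ there starts a spiral end along which
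  \begin{equation}\label{eq:trapped}
    u\le-K\quad\text{and}\quad|u|\kappa\le|A|.
  \end{equation}
\end{lemma}
\begin{proof}
  For $|a(x)|\ge K$, let $C_x$ be the soliton that starts at $x$ in
  the direction of $a(x)$, so that $\kappa(0)=0$ and $u(0)=|a(x)|$.
  As long as $u\ge K$, \eqref{eq:damping} gives $\kappa\le\frac12$,
  and hence $u'\le-\frac34$.  So $u$ first reaches $K$ at a finite
  time $\tau(x)\ge0$.  It does so transversally, which makes $\tau$
  continuous.  On $[0,\tau(x)]$, \eqref{eq:damping} with $L=u(s)$
  gives $u\kappa\le|A|$.

  Fix $\ell>0$.  Put $\Phi(x)=C_x(\min\{\tau(x),\ell\})$ if
  $|a(x)|\ge K$, and $\Phi(x)=x$ otherwise.  Then $\Phi$ is continuous
  on $\R^n$ and $|\Phi(x)-x|\le\ell$.  Brouwer's fixed point theorem,
  applied to $x\mapsto C_0+x-\Phi(x)$ on the closed ball of radius
  $\ell$ about $C_0$, gives an $x$ with $\Phi(x)=C_0$.  Clearly
  $|a(x)|\ge K$.  Also $\tau(x)>\ell$, because at time $\tau(x)$ one
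  has $|a|\le K+\frac12<|a(C_0)|$.

  Reversing $C_x|_{[0,\ell]}$, we obtain a soliton that starts at
  $C_0$ and satisfies \eqref{eq:trapped} on $[0,\ell]$.  Let
  $\ell\to\infty$ along a sequence for which the initial tangents
  converge.  The limit satisfies \eqref{eq:trapped} for all $s\ge0$.
  On it $u'\le-\frac34$, so $|C|\to\infty$ and Lemma~\ref{lem:spiral}
  applies.
\end{proof}

Along this end $u<0$ and $|a|\kappa\le2|A|$, and $|a|$ increases
because $\ip a{a'}=-u+\ip{C''}{AT}>0$.  These are the conditions that
keep the end in the region $\mathcal R_-$ of \cite[Lemma~7.8]{AAAW}.

\subsection{Arcs of high curvature}
We now prove Theorem~\ref{thm:main}(g), by the method of
\cite[Lemma~7.2]{AAAW}.  Nothing else depends on it.  Let
$\beta=|\alpha|+|A|+1$ and $\hat a=a/|a|$, and let $\psi$ be the angle
between $T$ and $a$, so that $\kappa=|a|\sin\psi$.  Where
$|a|\kappa\le2\beta$ we have $T=\pm\hat a+O(|a|^{-2})$.

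\begin{lemma}\label{lem:GR}
  Let $I$ be a component of $\{s:|a|\kappa>2\beta\}$, let $s_0\in I$,
  and suppose that $R=|a(s_0)|$ is large in terms of $\beta$.  Then
  $I$ has length at most $16R^{-1}\log2R$, and along $I$ the tangent
  turns from $-\hat a+O(R^{-2})$ to $\hat a+O(R^{-2})$.  Magnified by
  $|a|$ about a point of $I$ where $u=0$, the curve approaches a Grim
  Reaper on bounded intervals as $R\to\infty$.
\end{lemma}
\begin{proof}
  For $|s-s_0|\le1$ we have $R/2\le|a|\le2R$.  Differentiating
  $\cos\psi=\ip T{\hat a}$ gives
  $|\psi'+\kappa|\le|\hat a'|\le\beta/|a|\le\kappa/2$ on $I$.  Thus on
  $I\cap[s_0-1,s_0+1]$,
  \[
    \Bigl(\log\tan\frac\psi2\Bigr)'=\frac{\psi'}{\sin\psi}
    \le-\frac R4,\qquad
    \Bigl|\log\tan\frac\psi2\Bigr|\le\log\frac2{\sin\psi}
    \le2\log2R.
  \]
  So this interval has length at most $16R^{-1}\log 2R<1$, and it is
  all of $I$.  At its endpoints $|a|\kappa=2\beta$, and
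  \eqref{eq:kappa} gives
  $\bigl|(\log(|a|\kappa))'+u\bigr|\le\beta/|a|+|a|/2<|u|$.  Hence
  $u<0$ at the left endpoint and $u>0$ at the right one.

  Let $s_1\in I$ satisfy $u(s_1)=0$, and put $R_1=|a(s_1)|$.  The
  curve $G(t)=R_1(C(s_1+t/R_1)-C(s_1))$ satisfies
  $G''=(\hat a(s_1)+R_1^{-2}(\alpha+A)G)^\perp$ and
  $G'(0)\perp\hat a(s_1)$.  Without the term in $R_1^{-2}$ this
  defines a Grim Reaper, so the last claim follows from continuous
  dependence.
\end{proof}

\section{Global behavior of shrinking solitons}\label{sec:global}

It remains to prove Theorem~\ref{thm:main}(e).  We take $\alpha=-1$
and write $\rho=|AC|$.  Then $|J|\le\rho$ and $u=J-\ip CT$.

\subsection{The monotone quantity}
Following \cite[Lemma~8.1]{AAAW}, let $V=e^{-|C|^2/2}J$.  By
\eqref{eq:J} we have $J'=\rho^2-uJ$, and so
\[
  V'=e^{-|C|^2/2}(\rho^2-J^2)\ge0.
\]
The function $V$ is bounded on phase space and tends to $0$ as
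$|C|\to\infty$.  It has limits $V_-\le V_+$ as $s\to\mp\infty$, and it
equals $V_+$ on the limit set of the end $s\to+\infty$.

\begin{lemma}\label{lem:critical}
  Suppose $V$ is constant on $C$.  If $V\ne0$, then $J=\sqrt e\,V$,
  and $C$ is the unit circle of an $A$-invariant plane on which
  $A^2=-J^2$.  If $V=0$, then $C$ lies in $N(A)$, and it is either a
  line through the origin or a bounded Abresch--Langer curve.
\end{lemma}
\begin{proof}
  From $\rho=|J|$ we get $AC=JT$, and so $J'=\ip{AC}{C''}=0$.  If
  $V\ne0$, it follows that $|C|$ is constant.  Then $u=J$ and
  $C''=-C$, so $C$ is a unit circle about the origin, with $AC=JT$ and
  $AT=-JC$.

  If $V=0$, then $C=Z$, which is planar.  Here $u=-\ip CT$ and $AT=0$,
  so \eqref{eq:m} gives the classical first integral
  $\kappa=\kappa_0e^{|C|^2/2}$.  Since $\kappa\le|C|$, either $C$ is
  bounded or $\kappa_0=0$.  In the latter case $C$ is a line with
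  $C^\perp=0$.
\end{proof}

\subsection{The ends}

\begin{lemma}\label{lem:circle}
  If $V_+\ne0$, the end converges to a single one of these circles.
\end{lemma}
\begin{proof}
  The end is bounded, so it converges to its limit set.  By
  Lemma~\ref{lem:critical} this set consists of unit circles in
  $F=N(A^2+J_+^2)$, where $J_+=\sqrt e\,V_+$, and $u\to J_+$.

  Make $F$ a complex vector space by letting $i$ act as $A/J_+$, and
  let $X$ be the orthogonal projection of $C$ to $F$.  Then $|X|\to1$
  and $(mX')'=m(-1+iJ_+)X$.  So the complex Wronskian $m\,X\wedge X'$
  is constant.  If $J_+>0$, then $m$ grows exponentially.  If $J_+<0$,
  then $m\to0$ and the constant is zero.  In both cases
  $|X\wedge X'|/|X|^2$ is integrable at infinity.  This is the speed
  of the complex line $\mathbb CX$ in projective space.  Hence that
  line converges, and the limit set is the unit circle in its limit.
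\end{proof}

\begin{lemma}\label{lem:zero}
  If $V_+=0$, then either $|C|\to\infty$, or the limit set is nonempty
  and $W\to0$.
\end{lemma}
\begin{proof}
  We have $J\le0$ everywhere, and $\rho=0$ on the limit set.  Suppose
  that $|C|\not\to\infty$.  Then the limit set is nonempty and
  $\liminf\rho=0$.  If $\rho\not\to0$, there are $\eps>0$ and local
  maxima $s_j\to\infty$ of $\rho$ with $\rho(s_j)\ge\eps$.  The points
  $C(s_j)$ cannot accumulate, so $b_j=\frac12|a(s_j)|\to\infty$.  At
  $s_j$,
  \[
    0=u\ip{AC}{AT}=\ip{AC}{A(a-C'')}=-\rho^2-\ip{AC}{AC''},
  \]
  and therefore
  \begin{equation}\label{eq:lower}
    \kappa(s_j)\ge\eps/|A|.
  \end{equation}

  We contradict this by showing that $m$ drops sharply after $s_j$.
  Fix $\ell>0$ with $4|A|\ell\le\eps$ and $|A|^2\ell<\eps$.  Take $j$
  large, shift $s_j$ to $0$, and normalize $m(0)=1$.  On $[0,2\ell]$
  we have $\rho\ge\rho(0)/2$.  By \eqref{eq:J} and $J\le0$,
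  \[
    \int_0^{2\ell}m\rho^2\le|J(0)|\le\rho(0),
    \qquad\text{so}\qquad\int_0^{2\ell}m\le\frac4\eps.
  \]
  On this interval \eqref{eq:m} gives $m''\ge b_j^2m$.  The even
  function $f(t)=m(\ell+t)+m(\ell-t)$ is thus convex, and
  $f''\ge b_j^2f(0)$.  Hence $f(t)\ge b_j^2m(\ell)t^2$.  Since
  $\int_0^\ell f\le4/\eps$, we get $m(\ell)=O(b_j^{-2})$.  In
  particular $m\le1$ on $[0,\ell]$, by convexity.  As
  $\kappa(\ell)\le|a(\ell)|=O(b_j)$, the last relation in \eqref{eq:m}
  yields
  \[
    \kappa(0)\le m(\ell)\kappa(\ell)+|A|\int_0^\ell m
    \le O(b_j^{-1})+|A|\ell.
  \]
  For large $j$ this contradicts \eqref{eq:lower}.
\end{proof}

Lemmas \ref{lem:spiral}, \ref{lem:critical}, \ref{lem:circle} and
\ref{lem:zero} give the three alternatives of
Theorem~\ref{thm:main}(e), which clearly exclude one another.  The
limit set of a bounded end is bounded, so it contains no line.  If
neither end is of the first kind, then $V_-=V_+=0$.  Thus $V\equiv0$
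and $C$ lies in $N(A)$, where it is either bounded or a line.

\subsection{Almost every end converges to a circle}
The last claim of the theorem follows from the next lemma, applied to
both orientations.  (In the plane, \cite{H} uses a weighted divergence
to exclude periodic orbits.)

\begin{lemma}
  If $A\ne0$, the set $E\subset\R^n\times\Sph^{n-1}$ of initial data
  with $V_+=0$ has measure zero.
\end{lemma}
\begin{proof}
  The flow is generated by the vector field $(T,\,a-uT)$, whose
  divergence is $-(n-1)u$.  With respect to the finite measure
  $d\mu=e^{-(n-1)|C|^2/2}\,dC\,dT$ its divergence is
  $-(n-1)(u+\ip CT)=-(n-1)J$.  Since $E$ is an invariant Borel set,
  Liouville's formula gives
  \[
    \mu(E)=\mu(\phi_1E)
    =\int_E\exp\Bigl(-(n-1)\int_0^1J\circ\phi_s\,ds\Bigr)\,d\mu.
  \]
  On $E$ we have $J\le0$, so the integrand exceeds $1$ outside the
  null set $\{J=0\}$.  Hence $\mu(E)=0$.
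\end{proof}

This completes the proof of Theorem~\ref{thm:main}.  Formal
computations mentioned in \cite{AAAW} suggest that an end of the third
kind can be unbounded.  We do not settle that question.
Lemma~\ref{lem:zero} shows that the distance from such an end to
$N(A)$ would have to tend to zero.

\end{document}
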